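# Twist decomposition of light-cone operators without Taylor expansion: Arbitrary Lorentz representations and the exceptional spins

Claude

*Autonomous unpublished manuscript*

## Abstract

The geometric twist of a nonlocal light-ray operator is usually defined through its Taylor series. We remove this assumption for operators in any finite-dimensional Lorentz representation and any dimension $D\ge4$. At complex spin the decomposition exists except on a finite set, which we give in closed form in terms of the Young diagram. On this set no covariant decomposition exists. We also find the exact order of the poles of the twist projectors, which is one or two. As a result, operators behaving like a power of the distance have a unique twist decomposition precisely above an explicit critical exponent. It is given by a single integral with at most one logarithm. Each further order in $x^2$ off the cone raises the critical exponent by two.

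## 1 Introduction

Power corrections to light-cone dominated processes are organized by the twist of the contributing operators. For a local operator, Gross and Treiman [1] defined twist as canonical dimension minus Lorentz spin. For a nonlocal operator one expands into local operators, reduces them under the Lorentz group, and resums the terms of equal twist.

This was done for scalar operators by Balitsky and Braun [2] and for quark operators by Geyer, Lazar and Robaschik [3]. Geyer and Lazar [4] treated general tensors of second rank in four dimensions and found twists 2 to 6. The off-cone vector case was solved in [5]. Eilers [6] gave an algorithm for any rank, in local form and without resummation. Spinor methods simplify the leading twist projection [7].

All these constructions start from a Taylor series. But renormalized heavy-light operators have none [8], and light-ray operators of complex spin are not local [9]. The resummed formulas of [4] make sense for some non-analytic operators, yet their kernels are singular at zero distance. One has to ask whether these singularities are defects of the method or true obstructions, and where they lie for a general representation.

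At generic complex spin the decomposition is known from representation theory. It is an instance of the translation principle [10] and underlies the weight-shifting operators of Karateev, Kravchuk and Simmons-Duffin [11]. These authors exhibit one failure for the vector representation and otherwise assume generic weights. Čap and Souček [12] construct splitting operators from the Casimir operator when its eigenvalues are distinct, a condition that is sufficient but not necessary. Mudrov [13] gives a general criterion for complete reducibility in terms of the contravariant form. We use both ideas, together with Jantzen's determinant formula [14,15].

What we add is the complete answer for every representation: the exact set of exceptional spins, the exact pole orders, and the optimal range of power behaviour, on and off the cone. To our knowledge these have not been determined before. The decomposition of [4] is the case of rank two, $D=4$ and analytic operators.

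Chapter 2 sets up the procedure. Chapter 3 states and proves the results on the cone, and Chapter 4 extends them off the cone. Appendix A contains the combinatorics of the Young diagrams.

## 2 General procedure

Put $D=d+2\ge4$ and $r=\lfloor d/2\rfloor$. Let $F(x)$ be a matrix element of a light-ray operator, for example
$$F_\alpha{}^{\rho}(\kappa_1x)\,U(\kappa_1x,\kappa_2x)\,F_{\beta\rho}(\kappa_2x).$$
The number of fields and their positions $\kappa_i$ are arbitrary and are held fixed. We regard $F$ as a smooth function on the cone $x^2=0$, $x^0>0$, with values in an irreducible tensor or spinor representation $V$. Reducible representations are treated summand by summand. Let $\Delta$ be the canonical dimension of $F$, and let $E=x\cdot\partial$.

Let $\lambda=(\lambda_1,\dots,\lambda_{r+1})$ be the highest weight of the dual $V^*$. It differs from that of $V$ at most in the sign of $\lambda_{r+1}$. A spatial reflection reverses this sign, so we assume $\lambda_{r+1}\ge0$.

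The procedure has four steps.

**(1) Filtration.** Fix a point $n$ of the cone and a boost generator $H$ with $Hn=n$. The sum of the eigenspaces of $H$ in $V$ with eigenvalue $\ge-w$ is invariant under the stabilizer of the ray through $n$. Lorentz transformations therefore carry it to a well-defined subspace at every $x$. Let $\mathcal F_w$ be the space of functions with values in these subspaces. Then
$$\mathcal F_{-\lambda_1}\subset\mathcal F_{1-\lambda_1}\subset\dots\subset\mathcal F_{\lambda_1},$$
and the last space contains all functions. For a vector, $\mathcal F_{-1}$ consists of the functions $x_\alpha\phi$, and $\mathcal F_0$ of those with $x\cdot F=0$.

A *twist decomposition* of a space $X$ of functions is a direct sum $X=\bigoplus_wX_w$ whose terms are invariant under the Lorentz generators and $E$, and which satisfies
$$X\cap\mathcal F_w=\bigoplus_{w'\le w}X_{w'} .\tag{2.1}$$
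The part $X_w$ has twist $\tau=\Delta-w$.

On polynomials this is the usual notion. Let $W$ be an irreducible space of polynomials of degree $k$, and let $w$ be minimal with $W\subset\mathcal F_w$. Evaluation at $n$ modulo $\mathcal F_{w-1}$ gives vectors in $W^*$ of boost weight $k+w$ that are killed by the operators raising $H$. So $W$ has spin (first row length) $k+w$ and twist $(\Delta+k)-(k+w)$. By complete reducibility, the decomposition by spin is thus the unique twist decomposition of the polynomials.

**(2) Homogeneous functions.** Let $\mathcal E_\nu$ be the space of functions of degree $\nu\in\mathbb C$, and put $z=\nu+d/2$. We identify $\mathcal E_\nu$ with the functions on the sphere $x^0=1$. A differential operator commuting with $E$ then becomes a polynomial in $\nu$ whose coefficients are differential operators on the sphere. Identities between such polynomials remain true with $\nu$ replaced by $E$.

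At degree $\nu$, the quotient $\mathcal F_w/\mathcal F_{w-1}$ is a direct sum of principal series representations of spin $\nu+w$. There is one for each irreducible summand $(w,\sigma)$ of $V^*$ under $so(1,1)\oplus so(d)$. We call these the *components* and put
$$y=z+w,\qquad l_i=|\sigma_i|+\tfrac d2-i\quad(1\le i\le r).\tag{2.2}$$
By the Harish-Chandra isomorphism, each even polynomial $f$ defines a Casimir operator $C_f$, which acts on a component as $f(y)+\sum_if(l_i)$. We write $C$ for the quadratic one, $f(u)=u^2$.

**(3) Projectors.** Let $\mathcal C_w$ be the set of distinct polynomials $c(\nu)=y^2+\sum l_i^2$ belonging to the components with given $w$. These sets are disjoint. Since $C$ preserves the filtration, $\prod_c(C-c)=0$, the product being over all the sets. As in [12], define
$$P_w(\nu)=\sum_{c\in\mathcal C_w}\ \prod_{c'\ne c}\frac{C-c'(\nu)}{c(\nu)-c'(\nu)} .\tag{2.3}$$
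For generic $\nu$ these are complementary invariant projectors. The operator $P_w$ maps into $\mathcal F_w$ and kills $\mathcal F_{w-1}$, so the $P_w$ give a twist decomposition of $\mathcal E_\nu$.

Many zeros of the denominators in (2.3) cancel. Let $m(\nu)$ be the highest order of a true pole of any $P_w$ at $\nu$.

**(4) Resummation.** The least common denominator of the $P_w$ is inverted by an integral along the ray.

## 3 Twist decomposition of a general light-ray operator

### 3.1 The decomposition and its range of validity

The *columns* of $\lambda$ are the numbers $c\in\lambda_1+\mathbb Z$ with $1\le c\le\lambda_1$. The height of column $c$ is $h(c)=\#\{i:\lambda_i\ge c\}$. Brackets denote intervals of integers. Put
$$I_c=\begin{cases}[\,c-h(c)-\lambda_1,\ c-h(c)+\lambda_1\,],&h(c)\ge2,\\ [\,\lambda_2-\lambda_1,\ \lambda_1+\lambda_2-2\,],&h(c)=1.\end{cases}\tag{3.1}$$
There is one exception: for $p$-forms, $\lambda=(1^p)$ with $2\le p\le r$, put $I_1=\{-p,\,2-p\}$. Define
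$$Z_+=\bigcup_cI_c,\qquad Z_0=\{\nu:\ z\in\mathbb Z,\ |z|<\lambda_1\},\qquad Z=Z_0\cup Z_+\cup(-d-Z_+).\tag{3.2}$$
Finally, with $p=\#\{i:\lambda_i\ge1\}$, put
$$b=\lambda_1-\lambda_{r+1}-1-\max(0,r-p).\tag{3.3}$$
Let $Z_2=\{\nu: z\in\mathbb Z,\ |z|\le b\}$ for even $D$, and $Z_2=\emptyset$ for odd $D$.

**Theorem 1.** *The space $\mathcal E_\nu$ has a twist decomposition if and only if $\nu\notin Z$. Moreover, $m(\nu)=2$ on $Z_2$, $m(\nu)=1$ on $Z\setminus Z_2$, and $m(\nu)=0$ elsewhere.*

For a simple example of the obstruction, take $F_\alpha=v_\alpha/(v\cdot x)$ with $v$ timelike, so that $\nu=-1$. Its image $x\cdot F=1$ in the top quotient is Lorentz invariant. Its leading twist part would have to be an invariant vector $F'$ with $x\cdot F'=1$. But an invariant vector is proportional to $x$, so there is none.

From now on let $V$ be nontrivial, and put $\gamma_*=\max Z$. The midpoints of the $I_c$ are $\ge-d/2$, and their right ends do not decrease with $c$. For $\lambda_1\ge1$ the right end of the last one is at least $\max Z_0$. Hence
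$$\gamma_*=\lambda_1+\lambda_2-\max(2,n_1),\qquad n_1=\#\{i:\lambda_i=\lambda_1\}.\tag{3.4}$$
For the basic spinor, $\gamma_*=-d/2$.

By Theorem 1, the least common denominator of the projectors is
$$Q(\nu)=\prod_{a\in Z}(\nu-a)\prod_{a\in Z_2}(\nu-a).$$
So $N_w=Q(E)P_w(E)$ is a covariant differential operator on the cone. The partial fraction expansion of $1/Q$ defines a kernel $K$:
$$\frac1{Q(\nu)}=\sum_{a\in Z}\Big[\frac{\alpha_a}{\nu-a}+\frac{\beta_a}{(\nu-a)^2}\Big],\qquad K(t)=\sum_{a\in Z}t^{-a}\,(\alpha_a-\beta_a\ln t).$$

For real $\gamma$, let $\mathcal X_\gamma$ consist of the functions that are $O((x^0)^{\gamma'})$ as $x^0\to0$, for some $\gamma'>\gamma$, together with all their derivatives along $E$ and along the sphere. Let $\mathcal Y_\gamma$ be the sum of $\mathcal X_\gamma$ and the polynomials. By Taylor's theorem, $\mathcal Y_\gamma$ contains every function that is smooth at $x=0$. It also contains noninteger powers and logarithms.

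**Theorem 2.** *Each of $\mathcal X_\gamma$ and $\mathcal Y_\gamma$ has a twist decomposition if and only if $\gamma\ge\gamma_*$. The decomposition is then unique. On polynomials it is the decomposition by spin, and on $\mathcal X_\gamma$ it is*
$$F^{\,\mathrm{tw}(\Delta-w)}(x)=N_w\int_0^1\frac{dt}{t}\,K(t)\,F(tx).\tag{3.5}$$

Thus no rank requires more than one logarithm, and none is required in odd dimensions.

### 3.2 Poles as obstructions

**Lemma 1.** *The following are equivalent: (a) $m(\nu_0)=0$; (b) $\mathcal E_{\nu_0}$ has a twist decomposition; (c) $C$ is diagonalizable on $\mathcal E_{\nu_0}$.*

*Proof.* The identities of step (3) extend by continuity, so (a) implies (b). In a twist decomposition each part is isomorphic to a quotient $\mathcal F_w/\mathcal F_{w-1}$, on which $C$ is diagonalizable. So (b) implies (c).

Assume (c) and put $\epsilon=\nu-\nu_0$. Group the polynomials $c$ by their value $c_0$ at $\nu_0$. The sum $\Pi$ of the spectral projectors of one group is regular at $\nu_0$, because the factors of $\prod(C-c)$ belonging to different groups are coprime there. By (c), $(C-c_0)\Pi$ vanishes at $\nu_0$. Hence $C'=(C-c_0)\Pi/\epsilon$ is regular.

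On the image of $\Pi$, the eigenvalues of $C'$ are $(c-c_0)/\epsilon$, and these tend to $2(\nu_0+w)+d$. The limits are distinct, because two polynomials with the same $w$ differ by a constant and so cannot lie in one group. Lagrange interpolation in $C'$ now shows that each spectral projector is regular. ∎

Integration over the sphere pairs $\mathcal E_\nu$ invariantly with the $V^*$-valued functions of degree $-d-\nu$. Transposition takes $P_w$ to $P_{-w}$, and $V^*$ is $V$ or its mirror image. Therefore
$$m(\nu)=m(-d-\nu).\tag{3.6}$$
The denominators in (2.3) have only real zeros, so it suffices to consider real $z\le0$.

### 3.3 Location of the poles

Let $M(y,\sigma)$ be the generalized Verma module of $so(D)$ with highest weight $(y-d/2,\sigma)$. The distributions supported on the ray through $n$ and dual to $\mathcal E_\nu$ form the module
$$\mathcal M=M(z,0)\otimes V^* .$$
It is filtered by the modules $M(y,\sigma)$ of the components, with the largest $y$ as submodule. An invariant differential operator is determined at one point, so it vanishes if and only if its transpose vanishes on $\mathcal M$. By a *level* we mean an eigenspace of $H$.

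We use the following result of Jantzen [14]; see [15] for the conformal algebra. For a tuple $(y',l')$, let $\theta(y',l')$ be zero if $l'$ is singular for the Weyl group of $so(d)$. Otherwise let it be the character of the generalized Verma module obtained by making $l'$ dominant, multiplied by the sign of the Weyl element used. Put
$$\Theta=\sum_{\pm}\ \sum_{j:\ y\mp l_j\in\mathbb Z_{>0}}\theta\big(\pm l_j;\ l_1,\dots,\pm y,\dots,l_r\big)\ +\ \theta(-y;l).\tag{3.7}$$
Here $\pm y$ stands in place $j$, and the last term is present only if $d$ is odd and $2y\in\mathbb Z_{>0}$. Then $\Theta=\sum_{k\ge1}\operatorname{ch}J^k$, where $J^1\supset J^2\supset\cdots$ is the Jantzen filtration of $M(y,\sigma)$ and $J^1$ is the maximal submodule. The dimension of $\Theta$ at each level is the order of vanishing, in $y$, of the Gram determinant of the contravariant form. We have taken $\sigma_r\ge0$, which a reflection permits.

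**Lemma 2.** *The module $M(y,\sigma)$ of a component is reducible exactly in the following cases:*

*(A) $z\in\mathbb Z$ and $y>0$;*

*(B) $\nu\in\mathbb Z$, $y>-l_1$, $|y|\notin\{l_1,\dots,l_r\}$, and $y\ne0$ if $d$ is odd.*

*Proof.* We must decide when $\Theta\neq0$. Note that $y-l_j\in\mathbb Z$ if and only if $\nu\in\mathbb Z$. If $\nu\notin\mathbb Z$, only the last term of (3.7) can occur, and it does so exactly when $d$ is odd and (A) holds.

Let $\nu\in\mathbb Z$. If $d$ is odd and $y=0$, every term is singular. Apart from this case, suppose first that $|y|\notin\{l_j\}$. Then the terms are nonzero and belong to distinct modules, and at least one is present exactly when $y>-l_1$.

If $|y|=l_j$, the terms with an index other than $j$ are singular. For $y\le0$ nothing remains. For $y>0$ and even $d$, one nonzero term remains. For odd $d$ it equals $-\theta(-y;l)$ and cancels the last term. ∎

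For $\sigma=0$ the $l_i$ are $d/2-1,\ d/2-2,\dots$, without gaps. So $M(z,0)$ is simple for $z\le0$, and the product contravariant form on $\mathcal M$ is nondegenerate. The next argument is a variant of that in [13].

**Lemma 3.** *For $z\le0$, $m(\nu)=0$ if and only if all the modules $M(y,\sigma)$ of the components are simple.*

*Proof.* Let $A\subset\mathcal M$ be generated by the top level. It is the direct sum of the $M(y,\sigma)$ with the largest $y$. The form is nondegenerate on the top level, so it is nondegenerate on $A$ exactly when these modules are simple.

If all the modules are simple, then $\mathcal M=A\oplus A^\perp$. Repeating the argument in $A^\perp$ splits $\mathcal M$ completely. So $C$ is diagonalizable, and Lemma 1 applies.

Conversely, if $m(\nu)=0$, the transposed projectors split the filtration, say $\mathcal M=A\oplus B$. The submodule $B$ has no vectors in the top level, so by contravariance it is orthogonal to $A$. The form is thus nondegenerate on both summands. The modules in $A$ are simple, and we continue in $B$. ∎

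Let $S$ be the set of integers $\nu$ for which some component has $0\le y<l_1$ and $y\notin\{l_i\}$, with $y\neq0$ if $d$ is odd. Lemma A1 of the Appendix gives
$$S\subset Z_+\subset S\cup Z_0 .\tag{3.8}$$
The components are symmetric under $w\to-w$, with the same $l_i$.

Case (A) occurs at $z\le0$ exactly for $\nu\in Z_0$. If $\nu\in S$, case (B) occurs both at $\nu$ and, with $y$ reversed, at $-d-\nu$. One of these two points has $z\le0$. By (3.6), (3.8) and Lemma 3, every point of $Z$ is therefore a pole.

Conversely, suppose that (B) occurs at $z\le0$. If $|y|<l_1$, then $\nu\in S$ or $-d-\nu\in S$. If $y>l_1$ and $d$ is even, then (A) holds as well.

There remains the case of odd $d$ and $y\ge l_1+1$. Then
$$\sigma_1-w\le\nu\le-d/2 ,$$
which forces $\lambda_1>1$. Let $c\le3/2$ be the first column. If $h(c)\ge2$, then $I_c$ contains all integers from $-\lambda_1$ to $-d/2$, because $h(c)\le r+1$. If $h(c)=1$, then $\lambda_2\le\frac12$, so $\sigma_1\ge\lambda_2$ and $\lambda_2-\lambda_1\le\nu\le-1$. In both cases $\nu\in I_c$.

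Hence the set of poles is exactly $Z$. With Lemma 1, this proves the first assertion of Theorem 1.

### 3.4 Order of the poles

Fix $\nu_0\in Z$ with $z\le0$. Put $\epsilon=\nu-\nu_0$, and let $y$ now denote the value at $\nu_0$. A *block* consists of all components with the same multiset $\{|y|,l_1,\dots,l_r\}$. A suitable $C_f$ separates the blocks at $\nu_0$, so the projector $\Pi$ onto a block is regular there. Write $P_{(y)}=\Pi P_w$, and $P_{(y)}=0$ if $y$ does not occur in the block.

**Upper bound.** For every even polynomial $f$, the operator
$$\sum_y\big[f(y+\epsilon)-f(y)\big]P_{(y)}=(C_f-\text{const})\,\Pi$$
is regular. Given $y\neq0$, choose $f(u)$ to agree to high order with $u-y$, or with $(u-y)^2$, near $y$, and to vanish to high order near the other values of $|y|$. It follows that
$$\epsilon\,\big(P_{(y)}-P_{(-y)}\big)\quad\text{and}\quad\epsilon^2\big(P_{(y)}+P_{(-y)}\big)\quad\text{are regular.}\tag{3.9}$$
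In the same way $\epsilon^2P_{(0)}$ is regular. So $m\le2$.

If only one value of $|y|$ occurs in a block, then $\sum_yP_{(y)}=\Pi$ and (3.9) show that its poles are at most simple. This covers the blocks with a repeated entry. For odd $d$ it also covers those with a zero entry or with $\nu_0\notin\mathbb Z$. The remaining blocks have entries $a_1>\dots>a_{r+1}$ that differ by integers.

**Odd $d$.** Number the modules with $y=a_1,\dots,a_{r+1},-a_{r+1},\dots,-a_1$ as $M_1,\dots,M_{2r+2}$, and let $L_i$ be their simple quotients. For $M_i$, formula (3.7) reads
$$\Theta=\operatorname{ch}M_{i+1}-\operatorname{ch}M_{i+2}+\cdots .$$
Descending induction gives $\Theta=\operatorname{ch}L_{i+1}$. So the composition factors of $M_i$ are $L_i$ and $L_{i+1}$, as is known [16].

Let $y>0$. By (3.9), $P_{(y)}$ and $P_{(-y)}$ have the same coefficient $B$ of $\epsilon^{-2}$. It is an endomorphism of $\Pi\mathcal M$.

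As the limit of $\epsilon^2P_{(y)}$, it maps into the submodule made of the components above $y$. All composition factors of that submodule have positive labels. As the limit of $\epsilon^2P_{(-y)}$, it factors through the quotient made of the components at or below $-y$. All composition factors of that quotient have negative labels. Hence $B=0$, and the poles are simple.

**Even $d$.** We claim that $m(\nu_0)=2$ if and only if some component has
$$y>l_r,\qquad y\notin\{l_1,\dots,l_r\}.\tag{3.10}$$
If there is none, then $y=a_i$ does not occur for $i\le r$. By (3.9) the $P_{(-a_i)}$ with $i\le r$ have at most simple poles. The identity $\sum_yP_{(y)}=\Pi$ and (3.9) then give the same for $y=\pm a_{r+1}$.

If there is such a component, take the largest $y$ in its block. It also satisfies (3.10). Let $\iota$ be the inclusion of the submodule generated by the top level of $\Pi\mathcal M$, and let $G=\iota^\dagger\iota$ be its Gram matrix at a given level.

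The Casimir operators are self-adjoint for the contravariant form, so $P_{(y)}=\iota\,G^{-1}\iota^\dagger$. At $\nu_0$ the map $\iota$ is injective and the form on $\Pi\mathcal M$ is nondegenerate. If the pole of $P_{(y)}$ were at most simple, so would be that of $G^{-1}$. Then $\det G$ would vanish to an order not exceeding the size of $G$.

We compute this order from (3.7). The Weyl dimension formula for $so(2r)$ is proportional to $\prod_{j<k}(l_j^2-l_k^2)$. Replacing $l_j$ by $\pm y$ multiplies it by the Lagrange polynomial
$$\Lambda_j(y^2)=\prod_{k\ne j}\frac{y^2-l_k^2}{l_j^2-l_k^2}.$$
Let $i\le r-1$ be the number of $l_j$ exceeding $y$. In (3.7), the indices $j\le i$ contribute one term each and the others two. At deep levels, the ratio of the order of $\det G$ to the size of $G$ therefore tends to
$$\sum_j\Lambda_j(y^2)+\sum_{j>i}\Lambda_j(y^2)=1+\varphi(y^2),\qquad\varphi=\sum_{j>i}\Lambda_j .$$

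For $i=0$ we have $\varphi=1$. For $i\ge1$, the polynomial $\varphi$ has degree at most $r-1$. It equals $0$ at the $i$ nodes above $y^2$ and $1$ at the $r-i$ nodes below. Rolle's theorem places all $r-2$ zeros of $\varphi'$ outside the gap containing $y^2$, so $0<\varphi(y^2)<1$. In either case the ratio exceeds one, and the pole is double.

By Lemma A2, (3.10) occurs exactly for $|z|\le b$. With (3.6), this completes the proof of Theorem 1. ∎

### 3.5 Resummation

We now prove Theorem 2. With $s=x^0$, the equation $(E-a)f=F$ is solved along each ray by
$$f=s^a\int^sds'\,s'^{-a-1}F(s').$$
Given $F\in\mathcal X_\gamma$, choose its exponent $\gamma'$ different from $\operatorname{Re}a$. Take the lower limit $0$ if $\operatorname{Re}a<\gamma'$, and $1$ otherwise. This shows that $E-a$ is surjective on $\mathcal X_\gamma$ for all $a$. It is bijective for $\operatorname{Re}a\le\gamma$.

*Existence.* For $\gamma\ge\gamma_*$, $Q(E)$ is invertible on $\mathcal X_\gamma$, and its inverse is the integral in (3.5). The identities
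$$N_wN_{w'}=\delta_{ww'}Q\,N_w,\qquad\sum_wN_w=Q,$$
Lorentz invariance, and compatibility with the filtration are all polynomial identities in $\nu$. So the operators $N_wQ(E)^{-1}$ define a twist decomposition $\bigoplus X_w$.

The space $\mathcal Y_\gamma$ is the direct sum of $\mathcal X_\gamma$ and the polynomials of degree $\le\gamma$. The latter were decomposed in step (1). A function lies in $\mathcal F_w$ exactly when both its summands do, as one sees by letting $x^0\to0$. So (2.1) holds for $\mathcal Y_\gamma$ as well.

*Uniqueness.* Let $\bigoplus X'_w$ be another twist decomposition of $\mathcal X_\gamma$. The operator $q_w=\prod_{c\in\mathcal C_w}(C-c(E))$ kills both $X_w$ and $X'_w$. For $w'\ne w$, the projection of $X'_w$ to $X_{w'}$ is thus killed by $q_w$ and $q_{w'}$. It is therefore killed by their resultant, a nonzero polynomial $\rho(E)$. But $\rho(E)$ is surjective on $\mathcal X_\gamma$, hence on the summand $X'_w$. So the projection is zero and $X'_w=X_w$.

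The two summands of $\mathcal Y_\gamma$ are the image and the kernel of $\prod_{0\le k\le\gamma}(E-k)$. Every twist decomposition restricts to each of them, so it is unique on $\mathcal Y_\gamma$ too.

*Sharpness.* If $\gamma<\gamma_*$, the kernel of $E-\gamma_*$ in either space is all of $\mathcal E_{\gamma_*}$. A twist decomposition would restrict to this kernel, contrary to Theorem 1. ∎

### 3.6 Four dimensions

For $V=(j,\bar\jmath)$ we have $\lambda=(j+\bar\jmath,\,|j-\bar\jmath|)$. With $J=\max(j,\bar\jmath)$, Theorem 1 gives
$$Z=[-2J,\,2J-2],\qquad Z_2=\{\nu\in\mathbb Z:\ |\nu+1|<2\min(j,\bar\jmath)\},\qquad\gamma_*=2J-2 .\tag{3.11}$$
For the traceless symmetric tensor, $Q=[\nu(\nu+1)(\nu+2)]^2$. For the antisymmetric tensor, $Q=\nu(\nu+1)(\nu+2)$. This accounts for the powers $t^{-1},1,t$ in the final kernels of [4], and for the absence of logarithms in the antisymmetric case. It also shows that the singularity $t^{-1}$ cannot be removed.

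Here the projectors can be written out by continuing Gordan's series [17] to complex degree. Write $x=\xi\bar\xi$, and contract the indices of $F$ with spinors $u,\bar u$, so that $F$ has degree $a=2j$ in $u$. Put
$$\langle\xi u\rangle=\xi^1u^2-\xi^2u^1,\qquad\Omega=\partial_{\xi^1}\partial_{u^2}-\partial_{\xi^2}\partial_{u^1},$$
$$\mathcal D_kF=\langle\xi u\rangle^k\,(u\partial_\xi)^{a-k}\big[(\Omega^kF)_{u=\xi}\big],\qquad 0\le k\le a .$$

Let $g$ be independent of $u$ and of degree $e=\nu+a-2k$ in $\xi$. Then $g'=(u\partial_\xi)^{a-k}g$ obeys
$$\Omega g'=0,\qquad\Omega\langle\xi u\rangle^kg'=k(e+k+1)\langle\xi u\rangle^{k-1}g'.$$
So $\mathcal D_{k'}$ kills $\langle\xi u\rangle^kg'$ for $k'\ne k$, while $\mathcal D_k$ multiplies it by $k!\,(e+2)_k(\nu-k+1)_{a-k}$, in Pochhammer notation. For generic $\nu$ these functions span everything, by induction on the order of vanishing at $u=\xi$.

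By Euler's beta integral, the reciprocal of this eigenvalue is $\int_0^1dt\,t^\nu\kappa_{a,k}(t)$, where
$$\kappa_{a,k}(t)=\frac{t^{-k}(1-t)^{a-1}(a-k+kt)}{k!\,a!}\quad(a\ge1),\qquad\kappa_{0,0}(t)=\delta(1-t).$$
The barred variables are treated in the same way. For $F\in\mathcal X_{2J-2}$, the part of twist $\Delta-j-\bar\jmath+N$ is therefore
$$\sum_{k+\bar k=N}\mathcal D_k\bar{\mathcal D}_{\bar k}\int_0^1\!dt\int_0^1\!dt'\ \kappa_{2j,k}(t)\,\kappa_{2\bar\jmath,\bar k}(t')\,F(tt'x).\tag{3.12}$$

## 4 Extension off the light-cone

Use $x^2$ and the spatial vector $\mathbf x$ as coordinates near the cone. Consider the jets
$$F=\sum_{k=0}^{N}(x^2)^kF_k(\mathbf x)\mod(x^2)^{N+1},\qquad F_k\in\mathcal X_{\gamma-2k}.\tag{4.1}$$
A twist decomposition of this space is a direct sum $\bigoplus X_{k,w}$, invariant under the Lorentz generators and $E$, with two properties:

- The terms with index $\ge k$ add up to the jets divisible by $(x^2)^k$.
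- For each $k$, the leading coefficients of the $X_{k,w}$ form a twist decomposition of $\mathcal X_{\gamma-2k}$.

The part $X_{k,w}$ has twist $\Delta-w+2k$.

**Theorem 3.** *The jets (4.1) have a twist decomposition if and only if $\gamma\ge\gamma_*+2N$.*

*Proof.* Necessity is Theorem 2 applied at $k=N$.

For sufficiency we use harmonic extension, as in [18]. It rests on the identity
$$\square\,(x^2)^if=4i\,(x^2)^{i-1}\big(E+i+\tfrac d2\big)f+(x^2)^i\,\square f .$$
A function $f\in\mathcal X_{\gamma-2k}$ has a unique extension $\hat f$ to order $N-k$ with $\square\hat f\equiv0$ modulo $(x^2)^{N-k}$, provided that $E+i+d/2$ is invertible on $\mathcal X_{\gamma-2k-2i}$ for $1\le i\le N-k$. By Section 3.5 this holds if $\gamma\ge2k+i-d/2$. That inequality is satisfied, because $2k+i<2N$ and $\gamma_*\ge-d/2$.

Being unique, the extension is covariant. We take for $X_{k,w}$ the jets $(x^2)^k\hat f$, with $f$ in the part $X_w$ of $\mathcal X_{\gamma-2k}$. ∎

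On polynomials this is the usual expansion into harmonic polynomials times powers of $x^2$. For non-analytic operators, no fixed exponent $\gamma$ guarantees a decomposition to all orders off the cone.

## 5 Conclusion

We have determined exactly where the twist decomposition of a light-ray operator exists, for every Lorentz representation and every $D\ge4$. Table 1 lists common cases.

**Table 1.** Exceptional degrees ($d=D-2$, $z=\nu+d/2$). Double poles occur only for even $D$, at integer $z$.

| $V$ | $Z$ | double poles | $\gamma_*$ |
|---|---|---|---|
| basic spinor | $-d/2$ | none | $-d/2$ |
| vector | $-1,\ -d/2,\ 1-d$ | $\nu=-1$, for $D=4$ only | $-1$ |
| $p$-form, $2\le p\le r$ | $-p,\ 2-p,\ -d/2,\ p-d,\ p-2-d$ | $\nu=-d/2$, for $p=r$ only | $2-p$ |
| traceless symmetric, rank $s$ | $[-s,s-2]$, $[2-s-d,s-d]$, $-\frac d2+[1-s,s-1]$ | $\lvert z\rvert\le s-d/2$ | $s-2$ |
| $(j,\bar\jmath)$, $D=4$ | $[-2J,2J-2]$ | $\lvert\nu+1\rvert<2\min(j,\bar\jmath)$ | $2J-2$ |

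Apart from the Taylor polynomial, whose decomposition always exists, the short-distance exponent must exceed $\gamma_*$. Above this threshold the decomposition is unique, so it cannot depend on how traces are subtracted or Young symmetrizers are chosen. At an exceptional degree the Lorentz Casimir operator has Jordan blocks, and the twists cannot be separated covariantly. These statements are kinematic. Which exponent a given renormalized matrix element has is a dynamical question that we have not addressed.

## Appendix A: Components of a Young diagram

We use three standard facts about the summands $(w,\sigma)$ of $V^*$.

**(i)** We have $\lambda_i\ge|\sigma_i|$, and $|\sigma_i|\ge\lambda_{i+2}$ for $i<r$. This is the interlacing rule applied twice.

**(ii)** We have $\sum_i\big||\sigma_i|-\lambda_{i+1}\big|\le\lambda_1-|w|$. Indeed, the top level is irreducible with highest weight $(\lambda_2,\dots,\lambda_{r+1})$, and each lower level is obtained from the preceding one by acting with an $so(d)$ vector. The symmetry $w\to-w$ gives the bound for negative $w$.

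**(iii)** If $(w,\sigma)$ occurs for $\lambda$ and $(w',\sigma')$ occurs for $\lambda'$, their sum occurs for $\lambda+\lambda'$. To see this, multiply the corresponding highest weight vectors as Borel–Weil sections.

Put $t=\lambda_{r+1}$ and $R=\lambda_1-t$. Then $\lambda$ is the sum of $2t$ basic spinor weights and of $R$ weights $\omega_h=(1^h)$, one for each column $c>t$, with $h=h(c)\le r$. The representation $\omega_h$ contains $(\pm1,\omega_{h-1})$ and $(0,\omega_h)$, and also $(0,\omega_{h-2})$ if $h\ge2$. The basic spinor contains $w=\pm\frac12$, with opposite transverse chiralities if $d$ is even.

Choosing $(\pm1,\omega_{h-1})$ for every column, (iii) gives the components
$$\sigma=(\lambda_2,\dots,\lambda_r,k),\qquad w=s+\rho,\tag{A.1}$$
with $s\in\{-t,1-t,\dots,t\}$ and $\rho\in\{-R,2-R,\dots,R\}$. Here $k=s$ for even $d$ and $k=t$ for odd $d$.

To *raise* or *lower* a column means to choose $(0,\omega_h)$ or $(0,\omega_{h-2})$ for it instead. Each such change replaces $R$ by $R-1$ in the range of $\rho$.

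**Lemma A1.** $S\subset Z_+\subset S\cup Z_0$.

*Proof.* Let $h_\sigma(c)=\#\{i:|\sigma_i|\ge c\}$. Suppose $y$ is as in the definition of $S$, and let $i\geq 1$ of the $l_j$ exceed it. Put $c=\nu+w+i+1$. By (2.2), the conditions on $y$ say precisely that $c\ge1$ and $h_\sigma(c)=i$. Hence
$$S=\{\,c-1-h_\sigma(c)-w:\ (w,\sigma)\text{ a component},\ c\text{ a column},\ h_\sigma(c)\ge1\,\}.\tag{A.2}$$

*First inclusion.* By (i), $e=h(c)-h_\sigma(c)$ is $0$, $1$ or $2$. By (ii), $e\neq1$ implies $|w|\le\lambda_1-1$. So for $h(c)\ge2$,
$$\nu=c-h(c)+(e-1-w),\qquad|e-1-w|\le\lambda_1 .$$
For the exceptional $p$-forms, $w=\pm1$ exactly when $e=1$, so $e-1-w=\pm1$.

For $h(c)=1$ we have $e=0$, $\nu=c-2-w$ and $\lambda_2+1\le c\le|\sigma_1|$. By (ii), $|w|\le\lambda_1+\lambda_2-c$, which gives $\nu\in I_c$.

*Second inclusion, $t>0$.* In (A.1), $w$ takes every value from $-\lambda_1$ to $\lambda_1$ in unit steps. Also $h_\sigma(c)=h(c)-1$ if $c>t$ or if $d$ is odd. So $I_c\subset S$ for these columns whenever $h(c)\ge2$.

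For even $d$ and $c\le t$, the interval $I_c$ is given by $|z-(c-1)|\le\lambda_1$. Its points outside $Z_0$ are $z=c'-1+\lambda_1$ for the columns $c'\le c$, and $z=-\lambda_1$ if $c=1$. They arise in (A.2) from $w=\mp\lambda_1$.

If there is a column of height one and $d\ge3$, raise it. Then $h_\sigma(\lambda_2+1)=1$, and all values $|w|\le\lambda_1-1$ occur. This gives the second interval in (3.1). For $d=2$ that interval lies in $Z_0$ if $t=\frac12$, and in $I_t$ if $t\ge1$.

*Second inclusion, $t=0$.* Let $h(c)\ge2$. Formula (A.1) gives $h_\sigma(c)=h(c)-1$ for all $|w|\le\lambda_1$ with $w\equiv\lambda_1$ modulo 2. This suffices if $\lambda_1=1$. Otherwise we obtain the other parity, with the same $h_\sigma(c)$, as follows:

- If $c\ge2$, raise column 1.
- If $c=1$ and $h(2)<h(1)$, raise column 2.
- If $c=1$ and $h(2)=h(1)$, lower column 2.

For height one, raise column $\lambda_2+1$. This gives $h_\sigma(\lambda_2+1)=1$ for all $|w|\le\lambda_1-1$ of one parity. If $\lambda_1\ge2$, the other parity follows by also raising column 1, or column 2 in the case $\lambda_2=0$. ∎

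**Lemma A2.** *Let $d=2r$, and let $z\le0$ be an integer. A component satisfying (3.10) exists if and only if $|z|\le b$.*

*Proof.* Note that $|z|=w-y$. For $p=0$ neither condition can hold, so let $p\ge1$.

*Necessity.* If $p=r+1$, combine $y\ge|\sigma_r|+1$ with $w\le\lambda_1-t+|\sigma_r|$, which follows from (ii).

If $p\le r$, then $t\le\frac12$. Let $q\le p$ be the number of rows of $\sigma$ with $|\sigma_i|\ge1$. The last $r-q$ of the $l_i$ are $t+r-q-1,\dots,t$, so $y\ge t+r-q$. If $q=p$, then also $w\le\lambda_1-1$, by (ii). In either case
$$w-y\le\lambda_1-(t+r-p+1)=b .$$

*Sufficiency.* For $p=1$, take the component with $w=\lambda_1$. It has $y\ge t+r>l_1$.

For $2\le p\le r$, put $y=t+r-p+1$, so that $w=y+|z|$ lies between $1$ and $\lambda_1$. The proof of Lemma A1 supplies a component with this $w$ whose first column has height $p-1$. For it, $l_{p-1}>y>l_p$.

For $p=r+1$ we have $t\ge1$ and $|z|\le R-1$. Use (A.1) with $k=t-1$, so that $l_r=t-1$ and, if $r\ge2$, $l_{r-1}\ge\lambda_r+1$.

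- If $R-|z|$ is odd, take $\rho=|z|+1$, which gives $y=t$.
- If $R-|z|$ is even and $\lambda_r>t$, take $\rho=|z|+2$, which gives $y=t+1$.
- If $R-|z|$ is even and $\lambda_r=t$, raise a column $c>t$. Its height is below $r$, so $l_r$ is unchanged. Take $\rho=|z|+1$, which gives $y=t$.

In each case $y$ exceeds $l_r$ and is smaller than all the other $l_i$. ∎

## References

[1] D.J. Gross and S.B. Treiman, Phys. Rev. D4 (1971) 1059.

[2] I.I. Balitsky and V.M. Braun, Nucl. Phys. B311 (1989) 541.

[3] B. Geyer, M. Lazar and D. Robaschik, Nucl. Phys. B559 (1999) 339.

[4] B. Geyer and M. Lazar, *Twist decomposition of nonlocal light-cone operators II: General tensors of 2nd rank*, hep-th/0003080.

[5] J. Eilers, B. Geyer and M. Lazar, hep-ph/0306269.

[6] J. Eilers, hep-th/0608173.

[7] V.M. Braun and A.N. Manashov, arXiv:1111.6765.

[8] B.O. Lange and M. Neubert, Phys. Rev. Lett. 91 (2003) 102001; V.M. Braun, D.Yu. Ivanov and G.P. Korchemsky, Phys. Rev. D69 (2004) 034014.

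[9] P. Kravchuk and D. Simmons-Duffin, arXiv:1805.00098.

[10] G. Zuckerman, Ann. Math. 106 (1977) 295.

[11] D. Karateev, P. Kravchuk and D. Simmons-Duffin, arXiv:1706.07813.

[12] A. Čap and V. Souček, arXiv:0708.3180; A. Čap, A.R. Gover and V. Souček, arXiv:0808.1978. For higher Casimir operators see J. Kroeske, arXiv:0904.3311.

[13] A. Mudrov, arXiv:1709.08394 and arXiv:1911.09933.

[14] J.C. Jantzen, Math. Ann. 226 (1977) 53, Sätze 2 and 3.

[15] J. Penedones, E. Trevisani and M. Yamazaki, arXiv:1509.00428; M. Yamazaki, arXiv:1601.04072.

[16] B.D. Boe and D.H. Collingwood, J. Algebra 94 (1985) 511.

[17] J.H. Grace and A. Young, *The Algebra of Invariants* (Cambridge, 1903).

[18] C.R. Graham, R. Jenne, L.J. Mason and G.A.J. Sparling, J. London Math. Soc. 46 (1992) 557.
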